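\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\E{\mathcal{E}}
\def\p{\mathfrak{p}}
\def\g{\mathfrak{g}}
\def\Rc{\mathfrak{R}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\gap{gap}
\DeclareMathOperator\Ret{Ret}
\DeclareMathOperator\Ent{Ent}

\begin{document}
\title[Spectral gap without algebraic entries]{The $\p$-adic semisimple spectral gap without algebraic entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\mathcal O$ be the ring of integers of a $p$-adic field, and let $\Omega\subseteq\GL_d(\mathcal O)$ be a finite symmetric set generating a group with semisimple Zariski closure. We prove that the spectral gap of $\Omega$ modulo $\p^n$ is at least a constant times $n^{-t/(t+1)}$, where $t$ is the transcendence degree of the field generated by the entries. The case $t=0$ is Salehi Golsefidy's super-approximation theorem at the place $\p$.

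As an application, every connected Cayley graph of $\SL_2(\Z/p^n\Z)$ of bounded degree has spectral gap $\gg_p n^{-2/3}$. For integer generators the gap is bounded below by an absolute power of the logarithmic height. The proofs use no sum-product estimate.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The main result.}
Let $\Omega$ be a finite symmetric family of elements of a group, with repetitions allowed, and put
\[
\Delta_\Omega:=1-\frac1{|\Omega|}\sum_{s\in\Omega}s .
\]
For a finite quotient $H$ of the group, let $\gap(\Omega;H)$ be the least eigenvalue of $\Delta_\Omega$ on the functions of mean zero on $H$. We set it equal to $1$ if $H$ is trivial.

Salehi Golsefidy \cite[Theorem 1]{SG1} proved that matrices \emph{over a number field} which generate a group with semisimple Zariski closure have a gap modulo $\p^n$ that is bounded away from zero. Our main result allows arbitrary entries.

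\begin{thm}\label{t:main}
Let $K$ be a finite extension of $\Q_p$, with ring of integers $\mathcal O$ and maximal ideal $\p$. Let $\Omega$ be a finite symmetric subset of $\GL_d(\mathcal O)$ and $\Gamma=\langle\Omega\rangle$. Let $t$ be the transcendence degree over $\Q$ of the field generated by the entries of $\Omega$.

If the Zariski closure of $\Gamma$ has semisimple identity component, then there is $c>0$ such that for all $n\ge1$
\[
\gap\bigl(\Omega;\pi_{\p^n}(\Gamma)\bigr)\ge c\,n^{-t/(t+1)},
\]
where $\pi_{\p^n}$ is reduction modulo $\p^n$.
\end{thm}

For $t=0$ this is the theorem of \cite{SG1} at the place $\p$. That paper also shows that $c$ is independent of $\p$ when $t=0$, which we do not reprove. For $t\ge1$ the constant has to depend on how the field of entries is embedded in $K$. Indeed, for a transcendental $x\in p^a\Z_p^\times$, the matrices $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ generate $(\Z/p^a\Z)^2$ modulo $p^{2a}$, and the gap there is $O(p^{-2a})$.

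One expects the gap in Theorem~\ref{t:main} to be bounded away from zero for every $t$. We do not prove this. The exponent $t+1$ comes from the arithmetic Nullstellensatz. By Theorem~\ref{t:criterion} below, replacing it by $1$ in Proposition~\ref{p:relations} would give the expected statement.

\subsection{Applications.}
\subsubsection{Arbitrary generating sets.}
The method is uniform in the generators.

\begin{thm}\label{t:all}
Put $\alpha_2=2/3$, and $\alpha_d=1-1/(2d^2-1)$ for $d\ge3$. For every $n\ge1$ and every symmetric generating set $\Omega$ of $\SL_d(\Z/p^n\Z)$,
\[
\gap\bigl(\Omega;\SL_d(\Z/p^n\Z)\bigr)\gg_{p,d}|\Omega|^{-1}n^{-\alpha_d}.
\]
\end{thm}

So in bounded degree the relaxation time is smaller, by a power of $n$, than the logarithm of the order of the group.

\subsubsection{Dependence on the height.}
In the algebraic case the gap depends polynomially on the logarithmic height.

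\begin{thm}\label{t:height}
Let $\Omega\subseteq\SL_d(\Z)$ be a finite symmetric set whose entries have absolute value at most $T$, where $T\ge2$. If $\Omega$ generates a dense subgroup of $\SL_d(\Z_p)$, then for all $n\ge1$
\[
\gap\bigl(\Omega;\SL_d(\Z/p^n\Z)\bigr)\gg_{p,d}|\Omega|^{-1}(\log T)^{-6}.
\]
\end{thm}

\subsection{Relation to earlier work.}
Expansion modulo prime powers was first proved for Zariski-dense subgroups of $\SL_d(\Z)$ by Bourgain and Gamburd \cite{BG}. It was extended to other groups and moduli in \cite{BV,SG1,SG2,HS}. All of these works need algebraic entries.

For arbitrary generators of $p$-adic groups, the published bounds known to us come from Solovay--Kitaev estimates for the diameter \cite{GS,Din,Bra} and the inequality $\gap\gg|\Omega|^{-1}\mathrm{diam}^{-2}$. In bounded degree the diameter is $\gg n$, so this route cannot do better than $n^{-2}$. For compact semisimple Lie groups, Varj\'u \cite{Var} obtained a gap $n^{-A}$ at scale $e^{-n}$, with $1<A\le2$. Modulo primes, Breuillard--Gamburd \cite{BrG} and Becker--Breuillard \cite{BB} proved expansion for all generating sets outside a sparse set of primes. Their averaging over primes is not available for the powers of one prime.

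Several ingredients below are borrowed. Proposition~\ref{p:relations} combines the strong Tits alternative with an effective Nullstellensatz. This idea is Breuillard's \cite[Corollary 1.10]{Bre}, and it also underlies \cite{BrG,BB}; we only track the exponent. Passing from an abelian extension to its quotient by a nonlinear map is in the spirit of Lindenstrauss--Varj\'u \cite{LV}. Gaining a constant at each pair of dual scales is suggested by the fractal uncertainty principle of Dyatlov--Jin \cite{DJ}. Lemma~\ref{l:product} is a quantitative pro-$p$ form of the spectral independence studied in \cite{GMM}.

The new part is Theorem~\ref{t:criterion}, which turns a bound on the probability of returning to the identity into a spectral gap. We show that a vector of level $i+i'$ carries information about the $i$-th or the $i'$-th block of $p$-adic digits of a group element acting on it. If all gaps are small, a tensor product of few almost invariant vectors therefore determines nearly all the digits. Holevo's bound then forces a large return probability.

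\section{Preliminary results}
Representations of profinite groups are continuous, unitary and finite dimensional. Commutator subgroups are closed.

\subsection{Energy, and passing to an open subgroup.}
The \emph{energy} of a vector $f$ is
\[
\E(f)=\E_\Omega(f):=\langle\Delta_\Omega f,f\rangle=\frac1{2|\Omega|}\sum_{s\in\Omega}\|sf-f\|^2 .
\]
If $g$ is a word of length at most $r$ in $\Omega$, the triangle inequality gives
\begin{equation}\label{e:word}
\|gf-f\|^2\le2r^2|\Omega|\,\E(f).
\end{equation}

\begin{lem}\label{l:open}
Suppose $\Omega$ topologically generates a profinite group $L$. Let $G$ be an open subgroup, topologically generated by a finite symmetric family $\Omega'$ of words of length at most $r$ in $\Omega$. Let $M\trianglelefteq L$ and $M'\trianglelefteq G$ be open, with $M'\subseteq M$. Then
\[
\gap(\Omega;L/M)\gg_{r,[L:G]}|\Omega|^{-1}\gap(\Omega';G/M').
\]
\end{lem}
\begin{proof}
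Let $f\in\ell^2(L/M)$ have mean zero, and put $R=\gap(\Omega';G/M')^{-1}\ge1/2$. The distance from $f$ to the $G$-fixed vectors is at most $(R\,\E_{\Omega'}(f))^{1/2}$. Each $h\in L$ is $zg$, with $g\in G$ and $z$ a word of length less than $[L:G]$. So \eqref{e:word} gives $\|hf-f\|^2\ll|\Omega|R\,\E_\Omega(f)$. The average of the left side over $h$ is $2\|f\|^2$.
\end{proof}

\subsection{The filtration of a simple uniform group.}
By a \emph{simple uniform group} we mean $G=\exp\g$, where $\g$ is a $\Z_p$-lattice in a simple $\Q_p$-Lie algebra and $[\g,\g]\subseteq p^2\g$. Put $G_i=\exp(p^i\g)$ for $i\ge0$. We use the following standard facts \cite[Chapters 4 and 9]{DDMS}.

The subgroups $G_i$ are open and normal, and $[G_i,G_j]\subseteq G_{i+j}$. The group $G_{i+k}$ is the set of $p^k$-th powers in $G_i$. The Frattini subgroup of $G_i$ is $G_{i+1}$, of index $p^{\dim\g}$. For $i\le j\le2i$ the logarithm identifies the $G$-modules $G_i/G_j$ and $p^i\g/p^j\g$.

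\begin{lem}\label{l:b}
There is an integer $b=b(G)\ge1$ such that for all $i,j\ge0$:
\begin{enumerate}
\item a closed normal subgroup of $G$ that is not contained in $G_i$ contains $G_{i+b}$;
\item $[G_i,G_j]\supseteq G_{i+j+b}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $Y\in\g\setminus p\g$, the $\Z_p$-span of $\Ad(G)Y$ is open by simplicity. It is locally constant in $Y$ by Nakayama's lemma. So it contains $p^a\g$ for some $a$ independent of $Y$.

Let $M\not\subseteq G_i$ be closed and normal, and put $k=i+a+1$. Taking powers, we find an element of $M$ in $G_k\setminus G_{k+1}$. Working in the module $G_k/G_{k+a+1}$, we get $G_{k+a}\subseteq MG_{k+a+1}$. By the Frattini property, $M\supseteq G_{k+a}=G_{i+2a+1}$.

Next choose $X,Y\in\g$ and $a'$ with $[X,Y]\notin p^{a'}\g$. By the Baker--Campbell--Hausdorff formula, the logarithm of the commutator of $\exp(p^iX)$ and $\exp(p^jY)$ is $p^{i+j}[X,Y]$ modulo $p^{i+j+\min(i,j)}\g$. Using this with $i+a'$ and $j+a'$ shows that $[G_i,G_j]\not\subseteq G_{i+j+3a'}$. So $b=2a+1+3a'$ works.
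\end{proof}

\subsection{Matrix inequalities.}
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $|A|=(A^*A)^{1/2}$. A \emph{state} is a positive semidefinite matrix $\sigma$ of trace one. Its entropy is $\Ent(\sigma)=-\Tr(\sigma\log\sigma)\ge0$. A unit vector $f$ gives the state $ff^*$.

A \emph{measurement} is a finite family $(\Pi_y)$ of positive semidefinite matrices with sum $1$. In the state $\sigma$ it has outcome $y$ with probability $\Tr(\Pi_y\sigma)$. We need five classical results.

\begin{itemize}
\item[(WY)] (Wigner--Yanase, Lieb; see \cite{Lie}.) The function $(A,B)\mapsto\Tr(A^{1/2}B^{1/2})$ is jointly concave on positive semidefinite matrices.
\item[(PS)] (Powers--St{\o}rmer \cite{PS}.) For $A,B\ge0$ we have $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$.
\item[(AY)] (Araki--Yamagami \cite{AY}.) For all $A,B$ we have $\||A|-|B|\|_2\le\sqrt2\,\|A-B\|_2$.
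\item[(H)] (Holevo \cite{Hol}.) Let $X$ be a random variable with finitely many values, and let $Y$ be the outcome of a fixed measurement in a state $\sigma_X$. Then the mutual information satisfies $I(X;Y)\le\Ent(\mathbb E\sigma_X)-\mathbb E\Ent(\sigma_X)$.
\item[(G)] (Gibbs variational principle.) For a Hermitian matrix $A$ and a state $\tau$ we have $\log\Tr e^{-A}\ge\Ent(\tau)-\Tr(\tau A)$.
\end{itemize}

\subsection{Return probabilities and the strong Tits alternative.}\label{ss:return}
The \emph{random word at time $\ell$} is a word in $\Omega$ whose length is Poisson with mean $\ell$ and whose letters are uniform and independent. If $\Omega$ lies in a simple uniform group $G$, this word belongs to $G_N$ with probability
\[
\Ret_\Omega(\ell,N):=\frac{1}{[G:G_N]}\Tr\bigl(e^{-\ell\Delta_\Omega}\,\big|\,\ell^2(G/G_N)\bigr).
\]
For an integer $t\ge0$, and for $B\ge1$ and $0<\delta\le1/2$, let $\Rc(t,B,\delta)$ be the statement
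\[
\Ret_\Omega(\ell,N)\le2e^{-\delta\ell}\qquad\text{whenever }\ell\ge1\text{ and }N\ge B\ell^{t+1}.
\]
If $\Omega''$ is a symmetric subfamily of $\Omega$, then $\Delta_\Omega\ge\frac{|\Omega''|}{|\Omega|}\Delta_{\Omega''}$. Comparing eigenvalues, we get
\begin{equation}\label{e:sub}
\Rc(t,B,\delta)\text{ for }\Omega''\quad\Longrightarrow\quad\Rc\bigl(t,B,\delta|\Omega''|/|\Omega|\bigr)\text{ for }\Omega .
\end{equation}

We use the following consequence of the strong Tits alternative.

\begin{thm}[Breuillard {\cite[Theorem 1.1 and Corollary 1.6]{Bre}}]\label{t:tits}
There is $\varepsilon(d)>0$ with the following property. If a finite symmetric family $\Omega$ of invertible $d\times d$ matrices over a field generates a group $\Lambda$ that is not virtually solvable, then $\Delta_\Omega\ge\varepsilon(d)/|\Omega|$ on $\ell^2(\Lambda)$.
\end{thm}

In that case the random word at time $\ell$ equals $1$ with probability at most $e^{-\varepsilon(d)\ell/|\Omega|}$. The next proposition, proved in Appendix A, is a $p$-adic approximate version of this. The norm of a $p$-adic matrix is the largest absolute value of an entry.

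\begin{prop}[Few approximate relations]\label{p:relations}
Let $A=\Z[x_1,\dots,x_m]$ be a domain of characteristic zero whose fraction field has transcendence degree $t$. Let $\Omega$ be a finite symmetric family in $\GL_d(A)$ such that
\begin{equation}\label{e:nonsolv}
\langle z(\Omega)\rangle\text{ is not virtually solvable, for every ring homomorphism }z:A\to\overline\Q .
\end{equation}
For every $M\ge1$ there are $B,\delta>0$ with the following property. If $\iota:A\to\overline\Q_p$ is a homomorphism with $|\iota(x_i)|_p\le M$ for all $i$, and $\omega$ is the random word at time $\ell\ge1$, then
\[
\mathbb P\bigl(\|\iota(\omega)-1\|\le p^{-B\ell^{t+1}}\bigr)\le2e^{-\delta\ell}.
\]
\end{prop}

Condition \eqref{e:nonsolv} can be arranged by inverting one element. A virtually solvable subgroup of $\GL_d(\overline\Q)$ has a solvable normal subgroup whose index and derived length are bounded in terms of $d$ \cite[3.7 and 10.11]{Weh}. So all such groups satisfy a common law $v=v_d$, a nontrivial word in two letters. Hence \eqref{e:nonsolv} holds if, for some $y,y'\in\langle\Omega\rangle$, an entry of $v(y,y')-1$ is a unit of $A$. If $\langle\Omega\rangle$ is not virtually solvable, the Tits alternative gives $y,y'$ with $v(y,y')\ne1$, and we may adjoin the inverse of a nonzero entry.

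\subsection{Reduction to simple factors.}
A finite product of simple uniform groups is given the product filtration. Fix $\alpha\ge0$. A finitely generated group mapping densely to such a product $G$ is called \emph{good for $G$} if $\gap(\Omega;G/G_n)\gg n^{-\alpha}$ for a finite symmetric generating set $\Omega$. By \eqref{e:word}, the choice of $\Omega$ does not matter.

\begin{lem}\label{l:product}
Let $G'$ and $G''$ be finite products of simple uniform groups, and let a finitely generated group $\Gamma$ map densely to $G'\times G''$. Let $\Gamma'$ be the preimage of the open subgroup $G'\times[G'',G'']$. If $\Gamma'$ is good for $G'$ and $\Gamma$ is good for $G''$, then $\Gamma$ is good for $G'\times G''$.
\end{lem}
\begin{proof}
A nontrivial irreducible representation of $G'/G'_n\times G''/G''_n$ has the form $\mathrm{Hom}(V'',V')$ with $V'$ and $V''$ irreducible. Let $T$ be a unit vector in it, and put $\varepsilon^2=n^\alpha\E(T)$. We have to show that $\varepsilon\gg1$.

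If $V'$ is trivial, this is the hypothesis on $G''$. If $V'$ is nontrivial and $\dim V''=1$, then $\Gamma'$ acts trivially on $V''$, and we use \eqref{e:word} and the hypothesis on $G'$.

So let $\dim V''>1$. Then $V''$ is induced from a subgroup of index $p$, and this subgroup contains $[G'',G'']$. Hence $\Gamma'$ commutes with an orthogonal projection $\Pi$ of $V''$ of rank $\dim V''/p$.

By (AY), the vector $|T|\in\End(V'')$ has energy $O(\E(T))$. By the hypothesis on $G''$ and Schur's lemma, it lies within $O(\varepsilon)$ of the scalar $(\dim V'')^{-1/2}$. Therefore
\[
\dim V'\ge\operatorname{rank}T\ge(1-O(\varepsilon^2))\dim V'',\qquad\|T\Pi\|_2\ge p^{-1/2}-O(\varepsilon).
\]
In the same way, using $\Gamma'$, the operator $A=|(T\Pi)^*|\in\End(V')$ lies within $O(\varepsilon)$ of a scalar. If $\varepsilon$ is small, $A$ has rank at most $\frac34\dim V'$. Its distance from the scalars is then at least $\frac12\|A\|_2=\frac12\|T\Pi\|_2$. So $\varepsilon\gg1$.
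\end{proof}

\section{Spectral gap, return probability, and propagation}
\subsection{Statements and notation.}\label{ss:statements}
Let $G$ be a simple uniform group, topologically generated by a finite symmetric family $\Omega$. The three theorems of the introduction follow from the next one.

\begin{thm}[Criterion]\label{t:criterion}
Suppose that $\Rc(t,B,\delta)$ holds. There is $c=c(G,|\Omega|,\delta,t)>0$ such that for all $N\ge1$
\[
\gap(\Omega;G/G_N)\ge\begin{cases}c\,B^{-6}&\text{if }t=0,\\ c\,(BN^t)^{-1/(t+1)}&\text{if }t\ge1.\end{cases}
\]
\end{thm}

The \emph{level} of a representation is the least $j$ such that $G_j$ acts trivially. An irreducible representation of level $j\ge1$ has no nonzero $G_{j-1}$-fixed vector. Let $\gamma_j$ be the least energy of a unit vector in an irreducible representation of level $j$. Then $\gap(\Omega;G/G_N)=\min_{1\le j\le N}\gamma_j$.

We group the levels into blocks. With $b$ as in Lemma~\ref{l:b}, put $w=4b+10$, and for $i\ge1$ put
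\[
W_i:=\bigl((2i-1)w,\,(2i+1)w\bigr],\qquad\beta_i:=\min_{j\in W_i}\gamma_j\in(0,2].
\]
By \eqref{e:word}, $\gamma_j\gg_{G,|\Omega|}1$ for $1\le j\le3w$. In particular $\beta_1\gg_{G,|\Omega|}1$.

Theorem~\ref{t:criterion} rests on two propositions, neither of which has an arithmetic hypothesis.

\begin{prop}[Propagation]\label{p:propagation}
For all $i,i'\ge1$ and $r\ge0$ we have
\begin{enumerate}
\item $\beta_{i+i'}\ge\frac1{32}\min(\beta_i,\beta_{i'})$;
\item $\beta_{2^ri}\ge2^{-r-2}\beta_i$.
\end{enumerate}
\end{prop}

\begin{prop}[Frequent returns]\label{p:returns}
For every $\varepsilon>0$ there is $C=C(G,|\Omega|,\varepsilon)$ with the following property. Let $n\ge1$ and $u\ge1$, and suppose that
\[
\sum_{j\le2n}\beta_j\le u\qquad\text{or}\qquad\max_{j\le2n}j\beta_j\le u .
\]
Then $\Ret_\Omega\bigl(\ell,(2n+1)w\bigr)\ge e^{-\varepsilon\ell-Cu}$ for all $\ell>0$.
\end{prop}

\subsection{Theorem~\ref{t:criterion} (Criterion) implies Theorem~\ref{t:main}.}
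Let $\mathbb G$ be the Zariski closure of $\Gamma$. It is defined over the field $k$ generated by the entries of $\Omega$. Let $L$ be the closure of $\Gamma$ in $\GL_d(\mathcal O)$, and let $\mathfrak l\subseteq\Lie(\mathbb G)(K)$ be its $\Q_p$-Lie algebra.

The span $K\mathfrak l$ is $\Ad(\Gamma)$-stable. So it is an ideal of $\Lie(\mathbb G)(K)$, and it is semisimple. The radical of $\mathfrak l$ spans a solvable ideal of $K\mathfrak l$, so $\mathfrak l$ is semisimple too. We may assume $\mathfrak l\ne0$, since otherwise $\Gamma$ is finite. Write $\mathfrak l=\bigoplus\mathfrak l_i$ with $\mathfrak l_i$ simple. Small lattices in the $\mathfrak l_i$ give an open subgroup $G=\prod G^{(i)}$ of $L$, where each $G^{(i)}$ is a simple uniform group and $G_n\subseteq1+p^n\mathrm M_d(\mathcal O)$.

Put $\alpha=t/(t+1)$. We claim that a finite index subgroup $\Gamma'$ of $\Gamma\cap G$ with dense image in $G^{(i)}$ is good for $G^{(i)}$.

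The span $\overline K\mathfrak l_i$ is an ideal of $\overline K\mathfrak l$, so it is a sum of simple ideals of $\Lie(\mathbb G)(\overline K)$. It therefore has a basis defined over $\overline k$. Let $\varrho$ be the adjoint action of $G$ on it, written in this basis. Then:
\begin{enumerate}
\item $\varrho$ factors through $G^{(i)}$, and $\|\varrho(g)-1\|\ll p^{-N}$ for $g\in G^{(i)}_N$;
\item the entries of $\varrho(\Gamma')$ generate a finitely generated subring of $\overline k$;
\item $\varrho(\Gamma')$ is not virtually solvable, since its closure has Lie algebra isomorphic to $\mathfrak l_i$.
\end{enumerate}
After inverting one element as in Section~\ref{ss:return}, Proposition~\ref{p:relations} applies to this ring, whose transcendence degree is at most $t$. So $\Rc(t,B,\delta)$ holds, for some $B$ and $\delta$, for the image in $G^{(i)}$ of a generating set of $\Gamma'$. Theorem~\ref{t:criterion} proves the claim.

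By Lemma~\ref{l:product} and induction on the number of factors, $\Gamma\cap G$ is good for $G$. Lemma~\ref{l:open}, with $M=L\cap\ker\pi_{\p^n}$ and $M'=G_n$, completes the proof.\qed

\subsection{Theorem~\ref{t:criterion} (Criterion) implies Theorems~\ref{t:all} and~\ref{t:height}.}
Here all constants depend only on $p$ and $d$. Let $L=\SL_d(\Z_p)$ and $G=\exp(p^2\mathfrak{sl}_d(\Z_p))$. Fix topological generators $y_1,\dots,y_k$ of $G$, and elements $a,z\in G$ that freely generate a free group. Put $a'=zaz^{-1}$. Then $v(a,a')\ne1$, so some entry $Q$ of the word map $v-1$ is nonzero at $(a,a')$. If $d=2$, then also $\Tr[a,a']\ne2$, because the pair is absolutely irreducible.

Choose $m\ge3$ so large that changing $y_1,\dots,y_k,a,z$ within their classes modulo $p^m$ preserves $|Q(a,a')|_p$, and preserves $|\Tr[a,a']-2|_p$ if $d=2$. The changed elements $y_i$ still generate $G$ topologically.

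For $n<m$ both theorems follow from \eqref{e:word}, so let $n\ge m$. In Theorem~\ref{t:all}, lift $\Omega$ to $L$ and adjoin the inverses of the lifts. This does not change $\Delta_\Omega$ modulo $p^n$. Since $\Omega$ generates $\SL_d(\Z/p^m\Z)$, we can replace $y_1,\dots,y_k,a,z$ by words of bounded length in $\Omega$ that are congruent to them modulo $p^m$. In particular $\Omega$ topologically generates $L$. Let $\Omega'$ consist of $y_1,\dots,y_k,a,a'$ and their inverses.

By Lemma~\ref{l:open}, Theorem~\ref{t:criterion} and \eqref{e:sub}, it is enough to verify $\Rc(t,B,\delta)$, with $\delta\gg1$ and suitable $t$ and $B$, for the subfamily $\{a^{\pm1},a'^{\pm1}\}$ of $\Omega'$.

\emph{Theorem~\ref{t:all} for $d\ge3$.} Apply Proposition~\ref{p:relations} to the generic pair over $A=\Z[\SL_d\times\SL_d][1/Q]$. This gives $t=2d^2-2$ and $B\ll1$.

\emph{Theorem~\ref{t:all} for $d=2$.} The pair $(a,a')$ is absolutely irreducible and $\Tr a=\Tr a'$. Taking as a basis suitable eigenvectors of $a$ and $a'$, we conjugate it over $\overline\Q_p$ to
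\[
a_0=\begin{pmatrix}X&1\\0&X^{-1}\end{pmatrix},\qquad a_0'=\begin{pmatrix}X&0\\Y&X^{-1}\end{pmatrix}.
\]
Here $X$ is a unit and $Y=\Tr(aa')-X^2-X^{-2}$ is integral. The conjugation sends the basis $1,a,a',aa'$ of $\mathrm M_2(\overline\Q_p)$ to $1,a_0,a_0',a_0a_0'$. Both bases are integral and have determinant $\pm(\Tr[a,a']-2)$. So the conjugation and its inverse have bounded norm.

In particular, one of the four entries $Q'$ of $v(a_0,a_0')-1$ has absolute value $\gg1$. Regard $X$ and $Y$ as indeterminates and apply Proposition~\ref{p:relations} to $A=\Z[X^{\pm1},Y,1/Q']$. This gives $t=2$ and $B\ll1$.

\emph{Theorem~\ref{t:height}.} The random word at time $\ell$ has length more than $2\ell$ with probability at most $e^{-\ell/3}$. Otherwise its entries are integers of size $T^{O(\ell)}$. So there is $B\ll\log T$ such that, for $N\ge B\ell$, it lies in $G_N$ only if it equals $1$. The group $\langle a,a'\rangle$ is not virtually solvable, since $v(a,a')\ne1$. Theorem~\ref{t:tits} now gives $\Rc(0,B,\delta)$ with $\delta\gg1$.\qed

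\subsection{Propositions~\ref{p:propagation} and~\ref{p:returns} imply Theorem~\ref{t:criterion} (Criterion).}
Constants may depend on $G$, $|\Omega|$, $\delta$ and $t$. For $m\ge1$ put
\[
u(m):=\min\Bigl(\sum_{j\le m}\beta_j,\ \max_{j\le m}j\beta_j\Bigr)\ge\beta_1\gg1 .
\]
Let $n\ge1$ and $\ell=(n/B)^{1/(t+1)}$. If $\ell\ge1$, compare $\Rc(t,B,\delta)$ with Proposition~\ref{p:returns} for $\varepsilon=\delta/2$. This gives $\delta\ell/2\le C\max(1,u(2n))+\log2$, so $u(2n)\gg\ell$. The last bound is trivial if $\ell<1$. Hence there is $c_1\in(0,1)$ such that
\begin{equation}\label{e:u}
u(m)\ge c_1(m/B)^{1/(t+1)}\qquad\text{for all }m\ge1 .
\end{equation}
Write $R_i=1/\beta_i$. Applying Proposition~\ref{p:propagation}(1) along a binary tree gives
\begin{equation}\label{e:tree}
R_{i_1+\dots+i_k}\le32^{\lceil\log_2k\rceil}\max(R_{i_1},\dots,R_{i_k}).
\end{equation}

\emph{The case $t=0$.} Let $U=\{j:\beta_j\ge c_1/(2B)\}$. Since $\beta_j\le2$, \eqref{e:u} gives $|U\cap[1,m]|\ge c_1m/(4B)$ for all $m$. By Mann's theorem on Schnirelmann density \cite{Man}, every positive integer is a sum of at most $\lceil4B/c_1\rceil$ elements of $U$. So \eqref{e:tree} gives $R_n\ll B^5\cdot B$ for all $n$.

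\emph{The case $t\ge1$.} We first show by induction on $q$ that
\begin{equation}\label{e:linear}
R_{qi}\le2^{22}qR_i\qquad\text{for all }q,i\ge1 .
\end{equation}
Write $q=q_1+q_2$, where $q_1$ is given by the seven leading binary places of $q$. Then $0\le q_2<q/64$. Proposition~\ref{p:propagation}(2) and \eqref{e:tree} give $R_{q_1i}\le32^3\cdot4qR_i=2^{17}qR_i$. If $q_2>0$, then $R_{q_2i}\le2^{16}qR_i$ by induction, and one more use of \eqref{e:tree} gives \eqref{e:linear}.

Now put $\alpha=t/(t+1)\ge1/2$. We prove by induction that $R_n\le C_1B^{1-\alpha}n^\alpha$ for a large constant $C_1$. For $n<2^{10}$ this follows from \eqref{e:linear} with $i=1$. For $n\ge2^{10}$, \eqref{e:u} provides $i\le n/2^{10}$ with $i\beta_i\gg(n/B)^{1-\alpha}$. Write $n=qi+r$ with $0\le r<i$. If $C_1$ is large enough, \eqref{e:linear} gives
\[
32R_{qi}\le\frac{2^{27}n}{i\beta_i}\le C_1B^{1-\alpha}n^\alpha .
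\]
If $r>0$, then $32r^\alpha\le n^\alpha$, so $32R_r\le C_1B^{1-\alpha}n^\alpha$ by induction. Proposition~\ref{p:propagation}(1) completes the step.

In both cases the theorem follows, because every level in $(w,N]$ lies in some $W_n$ with $n\le N$.\qed

\section{Proofs of Propositions~\ref{p:propagation} (Propagation) and~\ref{p:returns} (Frequent returns)}
We keep the notation of Section~\ref{ss:statements}. Unless indicated otherwise, constants depend only on $G$ and $|\Omega|$. In any representation, $P_m$ denotes the average over $G_m$. If $V$ is a representation, $G$ acts on $\End(V)$ by conjugation, written $g\cdot A$. This action is unitary for the Hilbert--Schmidt inner product.

\subsection{The square root of an averaged state.}
For a unit vector $f\in V$ and integers $0\le m<n$, put
\[
\rho_n:=P_n(ff^*),\qquad F_n=F_n(f):=\rho_n^{1/2},\qquad D_f(m,n):=1-\|P_mF_n\|_2^2 .
\]
Thus $F_n$ is a $G_n$-fixed unit vector in $\End(V)$, and $D_f(m,n)$ measures how far it is from being $G_m$-fixed.

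\begin{lem}\label{l:root}
\begin{enumerate}
\item We have $0\le\langle g\cdot F_n,F_n\rangle\le1$ for all $g\in G$, and $\E(F_n)\le2\E(f)$.
\item $D_f(m,n)$ does not decrease when the interval $(m,n]$ is enlarged.
\item $D_f(m,n)\cdot\min_{m<j\le n}\gamma_j\le2\E(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $n\le n'$. As $G_n$ is normal, the pair $(g\cdot\rho_n,\rho_n)$ is the average of the $G_n$-conjugates of $(g\cdot\rho_{n'},\rho_{n'})$. So (WY) gives
\[
\langle g\cdot F_n,F_n\rangle\ge\langle g\cdot F_{n'},F_{n'}\rangle .
\]
For large $n'$ the right side is $|\langle gf,f\rangle|^2$. Since $1-|\zeta|^2\le2(1-\operatorname{Re}\zeta)$ for all $\zeta\in\mathbb C$, we get (1).

Averaging the displayed inequality over $g\in G_m$ gives the monotonicity in $n$ in (2). The monotonicity in $m$ is clear.

The vector $(1-P_m)F_n$ has squared norm $D_f(m,n)$ and energy at most $\E(F_n)$. It lies in a sum of irreducible representations with levels in $(m,n]$. This gives (3).
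\end{proof}

\subsection{Halving the level.}
\begin{lem}\label{l:half}
Let $s\ge1$ be an integer and $N\ge b+2s$. There is a level $j\ge1$ with
\[
|j-N/2|\le b+s\qquad\text{and}\qquad\gamma_j\le\frac{2\gamma_N}{1-2^{-s}} .
\]
\end{lem}
\begin{proof}
Let $f$ be a unit vector of energy $\gamma_N$ in an irreducible representation $V$ of level $N$. Put $m=\lfloor(N-b)/2\rfloor-s\ge0$. By Lemma~\ref{l:root}(3), it is enough to show that $D_f(m,N-m)\ge1-2^{-s}$.

Consider an irreducible $G_m$-subspace of $V$. Its dimension is a power $p^k$. Irreducible representations of finite $p$-groups are monomial, so $G_m$ permutes $p^k$ lines that span it. A permutation of $p$-power order of $p^k$ points has order dividing $p^k$, so $G_{m+k}$ preserves each line. By Lemma~\ref{l:b}(2), $G_{2m+2k+b}$ acts trivially on this subspace. Hence $2m+2k+b\ge N$, and so $k\ge s$. It follows that every nonzero $G_m$-stable subspace of $V$ has dimension at least $2^s$.

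The group $G_{N-m}$ acts on $V$ through an abelian quotient. Write $f=\sum f_\xi$ according to its characters, omitting zero terms. Then
\begin{equation}\label{e:weights}
F_{N-m}=\sum_\xi\frac{f_\xi f_\xi^*}{\|f_\xi\|}.
\end{equation}
Since $[G_m,G_{N-m}]\subseteq G_N$, the group $G_m$ preserves each weight space. So $P_m(f_\xi f_\xi^*)$ is a positive semidefinite operator supported on the $\xi$-weight space, with trace $\|f_\xi\|^2$. Its eigenspaces are $G_m$-stable, so its eigenvalues are at most $2^{-s}\|f_\xi\|^2$. Therefore
\[
\|P_mF_{N-m}\|_2^2=\sum_\xi\frac{\|P_m(f_\xi f_\xi^*)\|_2^2}{\|f_\xi\|^2}\le2^{-s}\sum_\xi\|f_\xi\|^2=2^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:propagation}(2)]
We may assume $r\ge1$. Choose $j_r\in W_{2^ri}$ with $\gamma_{j_r}=\beta_{2^ri}$. For $s=r,\dots,1$, let $j_{s-1}$ be the level given by Lemma~\ref{l:half} for $N=j_s$ and the parameter $s$. By descending induction,
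\[
|j_s-2^{s+1}iw|\le2^{s-r}w+2s+2b+4 .
\]
For $s\ge1$ this gives $j_s\ge3sw-2s-2b-4\ge b+2s$, so the lemma does apply at each step. For $s=0$ it gives $|j_0-2iw|\le w/2+2b+4<w$, so $j_0\in W_i$. Finally $\prod_{s\ge1}(1-2^{-s})>1/4$, and hence $\beta_i\le\gamma_{j_0}\le2^{r+2}\beta_{2^ri}$.
\end{proof}

\subsection{An uncertainty principle.}
\begin{lem}\label{l:uncertainty}
Let $f$ be a unit vector in an irreducible representation $V$ of level $N$. Let $a=b+1$, and let $x\ge0$ be an integer with $2(x+a)\le N$. Then
\[
D_f(x,x+a)\ge\tfrac1{16}\qquad\text{or}\qquad D_f(N-x-a,N-x)\ge\tfrac1{16}.
\]
\end{lem}
\begin{proof}
The group $A=G_{N-x-a}$ acts on $V$ through an abelian quotient. For a character $\eta$ of $A$ occurring in $V$, let $\Pi_\eta$ be the projection onto its weight space, and put $\mu(\eta)=\|\Pi_\eta f\|^2$. Call two such characters \emph{equivalent} if they agree on $G_{N-x}$. In each equivalence class choose a character with maximal $\mu$. Let $\kappa$ be the total $\mu$-mass of the chosen characters.

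Suppose first that $\kappa\le15/16$. Formula \eqref{e:weights} holds for $F_{N-x}$, with $\xi$ running over the equivalence classes. Averaging it over $A$ removes the cross terms between distinct characters of $A$. So
\[
\|P_{N-x-a}F_{N-x}\|_2^2=\sum_{\xi:\,\mu(\xi)>0}\ \sum_{\eta\in\xi}\frac{\mu(\eta)^2}{\mu(\xi)}\le\kappa ,
\]
and the second alternative holds.

Suppose now that $\kappa>15/16$. The group $G_x$ permutes the characters $\eta$. It preserves each class, because $[G_x,G_{N-x}]\subseteq G_N$. It fixes no $\eta$, because such a character would be trivial on $[G_x,A]\supseteq G_{N-1}$, while $V$ has level $N$. Thus each $G_x$-orbit has at least two points and contains at most one chosen character. Split the function $\sqrt\mu$ into its part on the chosen characters and the rest. We get
\[
\|P_x\sqrt\mu\|\le\sqrt{\kappa/2}+\sqrt{1-\kappa}\le\tfrac1{\sqrt2}+\tfrac14<\sqrt{15/16}.
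\]
Put $F=F_{x+a}$. Each $\Pi_\eta$ commutes with $G_{x+a}$, so $\|\Pi_\eta F\|_2^2=\Tr(\Pi_\eta\rho_{x+a})=\mu(\eta)$. By Cauchy--Schwarz,
\[
\langle h\cdot F,F\rangle=\sum_\eta\langle\Pi_\eta(h\cdot F),\Pi_\eta F\rangle\le\sum_\eta\sqrt{\mu(h^{-1}\eta)\mu(\eta)} .
\]
Averaging over $h\in G_x$ gives $\|P_xF\|_2^2\le\|P_x\sqrt\mu\|^2<15/16$. This is the first alternative.
\end{proof}

\begin{definition}
A unit vector $f$ \emph{detects} the integer $i\ge1$ if $D_f\bigl((2i-1)w,(2i+1)w\bigr)\ge1/16$.
\end{definition}

\begin{lem}\label{l:detect}
\begin{enumerate}
\item If $f$ detects $i$, then $\beta_i\le32\,\E(f)$.
\item A unit vector in an irreducible representation with level in $W_{i+i'}$ detects $i$ or $i'$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Lemma~\ref{l:root}(3).

For (2), assume $i\le i'$, and write the level as $N=2(i+i')w+k$ with $-w<k\le w$. Put $x=2iw+\lfloor k/2\rfloor-a$, where $a=b+1$. Then $2(x+a)\le N$ and $N-x-a=2i'w+\lceil k/2\rceil$. Since $w$ is even and $a\le w/2$, we have
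\[
(x,x+a]\subseteq W_i,\qquad(N-x-a,N-x]\subseteq W_{i'} .
\]
Now apply Lemma~\ref{l:uncertainty} and Lemma~\ref{l:root}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:propagation}(1)]
Apply both parts of Lemma~\ref{l:detect} to a vector that attains $\beta_{i+i'}$.
\end{proof}

\subsection{Reading a block of digits.}
Let $Z$ be a set of representatives of $G/G_{5w}$ consisting of words of length less than $[G:G_{5w}]$ in $\Omega$. For a unit vector $f\in V$ and $N\ge1$, put
\[
\Theta_N(f):=\bigotimes_{z\in Z}z\cdot F_N(f)\in\End(V)^{\otimes Z}.
\]

\begin{lem}\label{l:measure}
There is a constant $c_0\in(0,1)$ with the following property. Suppose $f$ detects $i\ge2$, and $N\ge(2i+1)w$. Then there is a measurement on $\End(V)^{\otimes Z}$ whose outcome laws $\nu_g$ in the states given by $g\,\Theta_N(f)$, for $g\in G_{(2i-4)w}$, satisfy:
\begin{enumerate}
\item $\nu_g$ depends only on $gG_{(2i+1)w}$;
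\item if $g^{-1}g'\notin G_{(2i-2)w}$, then $\nu_g$ and $\nu_{g'}$ are at total variation distance at least $c_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\rho=\rho_{(2i+1)w}$ and $H=G_{(2i-4)w}/G_{(2i+1)w}$. The order of $H$ is the constant $p^{5w\dim\g}$. The function $\phi(h)=\|h\cdot\rho-\rho\|_1$ is well defined on $H$, and $\phi(hh')\le\phi(h)+\phi(h')$.

Since $f$ detects $i$, some $h\in G_{(2i-1)w}$ has $\langle h\cdot\rho^{1/2},\rho^{1/2}\rangle\le15/16$. By (PS), $\phi(h)\ge1/8$.

Let $g,g'$ be as in (2), and put $y=g^{-1}g'$. By Lemma~\ref{l:b}(1) and $b\le w$, the image of $h$ in $H$ lies in the subgroup generated by the $G$-conjugates of $y$. So it is a product of at most $|H|$ such conjugates. As $G_{5w}$ acts trivially on $H$, some $z\in Z$ satisfies
\begin{equation}\label{e:separate}
\|g'z\cdot\rho-gz\cdot\rho\|_1=\phi(z^{-1}yz)\ge\frac1{8|H|}.
\end{equation}

The measurement is the following. Choose $(g,g',z)\in H\times H\times Z$ uniformly at random. Let $\Pi$ be the spectral projection of $g'z\cdot\rho-gz\cdot\rho$ for its positive eigenvalues. Left multiplication by $\Pi$ on the $z$-th tensor factor is an orthogonal projection $\widetilde\Pi$. Perform the measurement $(\widetilde\Pi,1-\widetilde\Pi)$, and record the triple together with the result.

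In the state given by $x\,\Theta_N(f)$, and given the triple, the first result has probability
\[
\|\Pi(xz\cdot F_N)\|_2^2=\Tr\bigl(\Pi(xz\cdot\rho_N)\bigr)=\Tr\bigl(\Pi(xz\cdot\rho)\bigr).
\]
The last equality holds because $\Pi$ is fixed by the normal subgroup $G_{(2i+1)w}\supseteq G_N$. This proves (1). For the triple in \eqref{e:separate}, the probabilities for $x=g$ and $x=g'$ differ by at least $1/(16|H|)$. This proves (2), with $c_0=1/(16|H|^3|Z|)$.
\end{proof}

\subsection{From detection to return probability.}
\begin{lem}\label{l:entropy}
There are constants $\theta\in(0,1)$ and $C_0\ge1$ with the following property. Let $(f_j)_{j\in J}$ be a finite family of unit vectors in representations of $G$, and let $m_i$ be the number of $j\in J$ such that $f_j$ detects $i$. Then for all $n\ge1$ and $\ell>0$,
\[
-\log\Ret_\Omega\bigl(\ell,(2n+1)w\bigr)\le C_0\Bigl(1+\ell\sum_{j\in J}\E(f_j)+\sum_{i=1}^n\theta^{m_i}\Bigr).
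\]
\end{lem}
\begin{proof}
Put $N=(2n+1)w$ and $\Psi=\bigotimes_{j\in J}\Theta_N(f_j)$. This is a $G_N$-fixed unit vector. By Lemma~\ref{l:root}(1) and \eqref{e:word}, each factor $z\cdot F_N(f_j)$ has energy $O(\E(f_j))$, and its diagonal matrix coefficient takes values in $[0,1]$. Since $1-\prod a_k\le\sum(1-a_k)$ for $a_k\in[0,1]$, we get
\begin{equation}\label{e:energyPsi}
\E(\Psi)\ll\sum_{j\in J}\E(f_j).
\end{equation}

Put $\sigma_m=P_m(\Psi\Psi^*)$. We bound $\Ent(\sigma_0)$ from below, one block at a time. Fix $2\le i\le n$. Let $g$ be uniform in $G_{(2i-4)w}$, and let $X=gG_{(2i-2)w}$. In the state given by $g\Psi$, perform the measurement of Lemma~\ref{l:measure} on each of the $m_i$ factors $\Theta_N(f_j)$ for which $f_j$ detects $i$. Let $Y$ be the list of outcomes. Given $g$, these outcomes are independent, since $g\Psi$ is a tensor product.

Two laws $\nu,\nu'$ at total variation distance at least $c_0$ satisfy
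\[
\sum_y\sqrt{\nu(y)\nu'(y)}\le\sqrt{1-c_0^2}=:\theta^2 .
\]
This sum is multiplicative for product laws. So, given $g$, a fixed $g'$ outside the coset $X$ has likelihood at least that of $g$ with probability at most $\theta^{2m_i}$. Only boundedly many classes of $g'$ modulo $G_{(2i+1)w}$ have to be considered. Hence maximum likelihood recovers $X$ from $Y$ with error probability $O(\theta^{2m_i})$. By Fano's inequality, the conditional entropy of $X$ given $Y$ is $O(\theta^{m_i})$.

Given $X$, the variable $Y$ is the outcome of our measurement in the state $g\cdot\sigma_{(2i-2)w}$. These states all have the same entropy, and their average is $\sigma_{(2i-4)w}$. By (H),
\[
\Ent(\sigma_{(2i-4)w})-\Ent(\sigma_{(2i-2)w})\ge I(X;Y)\ge\log[G_{(2i-4)w}:G_{(2i-2)w}]-O(\theta^{m_i}).
\]
Each of these inequalities uses its own measurement, so no compatibility between different $i$ is needed. We sum them over $i$. Since $[G_{(2n-2)w}:G_N]$ is constant, we obtain
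\begin{equation}\label{e:entropyPsi}
\Ent(\sigma_0)\ge\log[G:G_N]-O\Bigl(1+\sum_{i=1}^n\theta^{m_i}\Bigr).
\end{equation}

Finally, define a linear map $T$ on $\ell^2(G/G_N)$ by $T\delta_x=[G:G_N]^{-1/2}x\Psi$. Then $TT^*=\sigma_0$. So $\tau=T^*T$ is a state on $\ell^2(G/G_N)$ with $\Ent(\tau)=\Ent(\sigma_0)$. In the right regular representation, where $s\delta_x=\delta_{xs^{-1}}$, we have $\Tr(\tau s)=\langle s^{-1}\Psi,\Psi\rangle$. Hence $\Tr(\tau\Delta_\Omega)=\E(\Psi)$, and (G) gives
\[
\log\bigl([G:G_N]\Ret_\Omega(\ell,N)\bigr)\ge\Ent(\sigma_0)-\ell\,\E(\Psi).
\]
The lemma follows from \eqref{e:energyPsi} and \eqref{e:entropyPsi}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:returns}.}
For each $j\le2n$, choose a unit vector $f_j$ of energy $\beta_j$ in an irreducible representation with level in $W_j$. Put
\[
S(j)=\sum_{i\le j}\beta_i,\qquad\eta=\min(1,\varepsilon/C_0),\qquad\lambda_j=\frac{\eta u}{(u+S(j))^2}\le1 .
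\]
Form a random set $J\subseteq\{1,\dots,2n\}$ by including each $j$ independently with probability $\lambda_j$. Then
\[
\mathbb E\sum_{j\in J}\beta_j=\sum_j\lambda_j\beta_j\le\eta u\int_0^\infty\frac{ds}{(u+s)^2}=\eta .
\]
Taking expectations in Lemma~\ref{l:entropy}, we see that it is enough to prove
\begin{equation}\label{e:goal}
\sum_{i=1}^n\mathbb E\,\theta^{m_i}\ll_\varepsilon u .
\end{equation}

For $k\ge0$ let $I_k=\{1\le i\le n:ku\le S(i)<(k+1)u\}$. Suppose $I_k$ is nonempty, with largest element $i_k$. Under either hypothesis of the proposition, $S(2i_k)\le S(i_k)+u$. So $\lambda_j\ge\eta/(u(k+3)^2)$ for $j\le2i_k$. For $i\in I_k$, let $d_i$ be the number of $j\le2i_k$ such that $f_j$ detects $i$. By independence,
\[
\mathbb E\,\theta^{m_i}\le e^{-\kappa_kd_i},\qquad\text{where }\kappa_k:=\frac{(1-\theta)\eta}{u(k+3)^2}\le1 .
\]
We bound $d_i$ from below in two ways.

\emph{Claim 1.} The $r$-th smallest of the numbers $d_i$, $i\in I_k$, is at least $(r-1)/2$.

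Take any $r$ elements of $I_k$. For each pair $\{i,i'\}$ among them, $f_{i+i'}$ detects $i$ or $i'$, by Lemma~\ref{l:detect}(2). For fixed $i$ the indices $i+i'$ are distinct. So the sum of the $d_i$ over these elements is at least $\binom r2$, which proves the claim.

\emph{Claim 2.} If $k\ge37$, then $d_i\ge ue^{k-36}$ for all $i\in I_k$.

Here $S(2n)>u$, so the second hypothesis holds: $\beta_j\le u/j$ for all $j\le2n$. Let $q$ be the number of $i'\le i$ with $\beta_{i'}>32u/i$. For such an $i'$, the vector $f_{i+i'}$ has energy at most $u/i$, so it does not detect $i'$, by Lemma~\ref{l:detect}(1). It therefore detects $i$, and so $d_i\ge q$. On the other hand,
\[
ku\le S(i)\le32u+\sum_{r=1}^q\min(2,u/r)\le36u+u\log^+(q/u).
\]
This proves the claim.

Put $q_k=ue^{k-36}$ for $k\ge37$, and $q_k=0$ otherwise. The two claims give
\[
\sum_{i\in I_k}e^{-\kappa_kd_i}\le e^{-\kappa_kq_k/2}\sum_{r\ge1}e^{-\kappa_k(r-1)/4}\le\frac5{\kappa_k}e^{-\kappa_kq_k/2}.
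\]
The right side is $O_\varepsilon\bigl(u(k+3)^2e^{-\kappa_kq_k/2}\bigr)$. The product $\kappa_kq_k$ does not depend on $u$ and grows exponentially with $k$. Summing over $k$ proves \eqref{e:goal}.\qed

\section{Appendix A: approximate relations}
The \emph{height} $h(f)$ of an integer polynomial is the logarithm of the largest absolute value of a coefficient. We use the arithmetic Nullstellensatz in the following form.

\begin{thm}[D'Andrea--Krick--Sombra {\cite[Theorem 0.1]{DKS}}]\label{t:null}
Let $\mathcal V\subseteq\overline\Q^{\,m}$ be a variety defined over $\Q$, of pure dimension $t$. Let $f_1,\dots,f_s$, with $s\le t+1$, be nonconstant integer polynomials with no common zero on $\mathcal V$. Put $D=\prod_j\deg f_j$. Then there are a nonzero integer $a_0$ and integer polynomials $g_j$ such that $a_0=\sum g_jf_j$ on $\mathcal V$, and
\[
\deg g_j\ll_{\mathcal V}D,\qquad\log|a_0|\ll_{\mathcal V}D\Bigl(1+\sum_j\frac{h(f_j)}{\deg f_j}\Bigr).
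\]
\end{thm}

\begin{proof}[Proof of Proposition~\ref{p:relations}]
Implied constants depend on $A$, $\Omega$ and $M$, but not on $\iota$, $\ell$ or $B$. Let $\mathcal V\subseteq\overline\Q^{\,m}$ be the variety of homomorphisms $A\to\overline\Q$. It has pure dimension $t$.

Let $\mathcal W$ be the set of words $\omega$ of length at most $2\ell$ with $\|\iota(\omega)-1\|\le p^{-B\ell^{t+1}}$. The entries of the matrices $\omega-1$, for $\omega\in\mathcal W$, are the values at $(x_1,\dots,x_m)$ of a family $\mathcal F$ of integer polynomials of degree and height $O(\ell)$. We claim that $\mathcal F$ has a common zero on $\mathcal V$ if $B$ is large.

Suppose it has none. We construct integer combinations $f_1,f_2,\dots$ of members of $\mathcal F$ such that the zero set of $f_1,\dots,f_j$ in $\mathcal V$ has dimension at most $t-j$. By B\'ezout's inequality, this zero set has $q\ll\ell^j$ irreducible components. If it is nonempty, choose a point on each component, and for each point choose a member of $\mathcal F$ that does not vanish there. A product of $q$ nonzero linear forms in $q$ variables cannot vanish on all of $\{0,\dots,q\}^q$. So some combination $f_{j+1}$ of the chosen members, with coefficients in $\{0,\dots,q\}$, is nonzero at all $q$ points. This lowers the dimension.

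After at most $t+1$ steps we have polynomials $f_j$, of degree and height $O(\ell)$, with no common zero on $\mathcal V$. Theorem~\ref{t:null} gives an identity $a_0=\sum g_jf_j$ in $A$, where $a_0$ is a nonzero integer and
\[
\deg g_j\ll\ell^{t+1},\qquad\log|a_0|\ll\ell^{t+1}.
\]
(If some $f_j$ is constant, we take $a_0=f_j$.) Applying $\iota$ and the ultrametric inequality, we get
\[
e^{-O(\ell^{t+1})}\le|a_0|^{-1}\le|a_0|_p\le M^{O(\ell^{t+1})}p^{-B\ell^{t+1}} .
\]
This is false once $B$ is a large enough constant, which proves the claim.

Thus there is a homomorphism $z:A\to\overline\Q$ with $z(\omega)=1$ for all $\omega\in\mathcal W$. By \eqref{e:nonsolv} and Theorem~\ref{t:tits}, the random word at time $\ell$ lies in $\mathcal W$ with probability at most $e^{-\varepsilon(d)\ell/|\Omega|}$. Its length exceeds $2\ell$ with probability at most $(e/4)^\ell\le e^{-\ell/3}$. So the proposition holds with $\delta=\min(1/3,\varepsilon(d)/|\Omega|)$.
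\end{proof}

\begin{thebibliography}{DDMS}
\bibitem[AY]{AY} H. Araki, S. Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. 81 (1981).
\bibitem[BB]{BB} O. Becker, E. Breuillard, \emph{Uniform expansion in finite groups of Lie type}, arXiv:2608.00755.
\bibitem[BG]{BG} J. Bourgain, A. Gamburd, \emph{Expansion and random walks in $\SL_d(\Z/p^n\Z)$, I and II}, J. Eur. Math. Soc. 10 (2008) and 11 (2009).
\bibitem[BV]{BV} J. Bourgain, P. Varj\'u, \emph{Expansion in $\SL_d(\Z/q\Z)$, $q$ arbitrary}, Invent. Math. 188 (2012).
\bibitem[Bra]{Bra} H. Bradford, \emph{New uniform diameter bounds in pro-$p$ groups}, arXiv:1410.3007.
\bibitem[Bre]{Bre} E. Breuillard, \emph{A strong Tits alternative}, arXiv:0804.1395.
\bibitem[BrG]{BrG} E. Breuillard, A. Gamburd, \emph{Strong uniform expansion in $\SL(2,p)$}, Geom. Funct. Anal. 20 (2010).
\bibitem[DKS]{DKS} C. D'Andrea, T. Krick, M. Sombra, \emph{Heights of varieties in multiprojective spaces and arithmetic Nullstellens\"atze}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013); arXiv:1103.4561.
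\bibitem[Din]{Din} O. Dinai, \emph{Uniform poly-log diameter bounds for some families of finite groups}, arXiv:math/0608483.
\bibitem[DDMS]{DDMS} J. Dixon, M. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem[DJ]{DJ} S. Dyatlov, L. Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE 11 (2018).
\bibitem[GS]{GS} A. Gamburd, M. Shahshahani, \emph{Uniform diameter bounds for some families of Cayley graphs}, Int. Math. Res. Not. (2004).
\bibitem[GMM]{GMM} A. S. Golsefidy, K. Mallahi-Karai, A. Mohammadi, \emph{Spectral independence}, arXiv:2404.10873.
\bibitem[HS]{HS} W. He, N. de Saxc\'e, \emph{Trou spectral dans les groupes simples}, preprint, 2021.
\bibitem[Hol]{Hol} A. Holevo, \emph{Bounds for the quantity of information transmitted by a quantum communication channel}, Problems Inform. Transmission 9 (1973).
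\bibitem[Lie]{Lie} E. Lieb, \emph{Convex trace functions and the Wigner--Yanase--Dyson conjecture}, Adv. Math. 11 (1973).
\bibitem[LV]{LV} E. Lindenstrauss, P. Varj\'u, \emph{Spectral gap in the group of affine transformations over prime fields}, Ann. Fac. Sci. Toulouse Math. 25 (2016).
\bibitem[Man]{Man} H. B. Mann, \emph{A proof of the fundamental theorem on the density of sums of sets of positive integers}, Ann. of Math. 43 (1942).
\bibitem[PS]{PS} R. Powers, E. St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970).
\bibitem[SG1]{SG1} A. Salehi Golsefidy, \emph{Super-approximation, I: $\p$-adic semisimple case}, arXiv:1602.00403.
\bibitem[SG2]{SG2} A. Salehi Golsefidy, \emph{Super-approximation, II: the $p$-adic and bounded power of square-free integers cases}, arXiv:1602.00409.
\bibitem[Var]{Var} P. Varj\'u, \emph{Random walks in compact groups}, Doc. Math. 18 (2013).
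\bibitem[Weh]{Weh} B. Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.
\end{thebibliography}
\end{document}
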